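\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OQ}{{\overline{\mathbb Q}}}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcO}{\mathcal O}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\temp}{\mathrm{temp}}

\begin{document}

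\title[A local proof of rationality properties]
{A local proof of rationality properties of representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20G25}

\begin{abstract}
Kazhdan, Solleveld and Varshavsky proved that the automorphisms of $\C$ permute the
essentially square-integrable representations of a reductive group over a non-archimedean
local field, as well as its elliptic representations. They also proved that such a
representation is defined over $\OQ$ as soon as its central character is.

We give a short local proof of these theorems, the same in every characteristic.
An elementary congruence in the Hecke algebra takes the place of arithmetic lattices, limit
multiplicities and close local fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Square-integrability is defined with the absolute value of $\C$, which most field
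automorphisms do not respect. Kazhdan, Solleveld and Varshavsky \cite{KSV} showed that for
a reductive $p$-adic group $G$ this notion is nevertheless algebraic, up to twists by
characters. In particular it makes sense over $\OQ_\ell$, independently of an isomorphism
with $\C$. The purpose of this paper is to give a simpler proof of their results, which
involves only $G$ and its Levi subgroups.

\subsection{Notations}
\begin{enumerate}
\item $F$ is a non-archimedean local field of any characteristic, with uniformizer $\varpi$
and residue field $k_F$ of characteristic $p$.

\item $G$ is a connected reductive group over $F$, identified with its $F$-points. We write
$Z(G)$ for its centre, $A_G$ for the maximal split torus in $Z(G)$ and $G^1$ for the subgroup
generated by the compact subgroups. $X_\nr(G)$ is the group of characters of $G/G^1$.

\item Representations are smooth, and complex unless stated otherwise. The central character
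of $\pi\in\Irr(\C G)$ is $cc(\pi)$. Square-integrable (modulo centre) representations are
irreducible and unitary. Their twists by $X_\nr(G)$ are called essentially square-integrable.

\item For $\gamma\in\Gal(\C/\Q)$, the base change of $\pi$ along $\gamma$ is $\pi^\gamma$.

\item For a parabolic subgroup $P=LU$, $I_P^G$ is normalized induction and $W_L=N_G(L)/L$.

\item $X_*(A_L)$ is the cocharacter lattice of $A_L$, and $\Lambda_L^G$ consists of the
$\lambda\in X_*(A_L)$ with $\lambda(\varpi)\in G^1$. For $\sigma\in\Irr(\C L)$ we put
\[
\omega_\sigma(\lambda)=cc(\sigma)(\lambda(\varpi)),\qquad \lambda\in X_*(A_L).
\]

\item $\mcK_G$ is the Grothendieck group of finite length representations, tensored with $\OQ$.
The group $\Gal(\C/\Q)$ acts on both tensor factors. The irreducible representations with
$\OQ$-valued central character span a subspace $\mcK'_G$. Those which can be realized over
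$\OQ$ span a subspace $\mcK_{\OQ G}$.

\item $\mcK_G(ar)$ and $\mcK_{G,\temp}(ar)$ are spanned by the elliptic, respectively elliptic
tempered, virtual representations of Arthur, see Paragraph \ref{par:R}. Intersecting them
with $\mcK'_G$ gives $\mcK'_G(ar)$ and $\mcK'_{G,\temp}(ar)$. Intersecting them with
$\mcK_{\OQ G}$ gives $\mcK_{\OQ G}(ar)$ and $\mcK_{\OQ G,\temp}(ar)$.
\end{enumerate}

\subsection{Results} \

We prove both main theorems of \cite{KSV}. The first concerns fields of definition.

\begin{theorem}\label{thm:A} \textup{(see Theorem \ref{thm:real} and Corollary \ref{cor:real})}
\begin{enumerate}
\item An elliptic representation of $G$, for instance an essentially square-integrable one,
can be realized over $\OQ$ if and only if its central character is $\OQ$-valued.
\item We have $\mcK'_G(ar)=\mcK_{\OQ G}(ar)$ and $\mcK'_{G,\temp}(ar)=\mcK_{\OQ G,\temp}(ar)$.
\end{enumerate}
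\end{theorem}

The second concerns the Galois action.

\begin{theorem}\label{thm:B} \textup{(see Theorems \ref{thm:ds} and \ref{thm:ell})}
Let $\gamma\in\Gal(\C/\Q)$.
\begin{enumerate}
\item If $\pi$ is essentially square-integrable, then so is $\pi^\gamma$.
\item If $\pi$ is elliptic, then so is $\pi^\gamma$.
\item $\gamma$ preserves $\mcK_G(ar)$ and $\mcK'_G(ar)=\mcK_{\OQ G}(ar)$.
\end{enumerate}
\end{theorem}

The difficulty lies in Theorem \ref{thm:B}.(1), which in characteristic zero goes back to
unpublished work of Clozel. The proof in \cite{KSV} first reduces to semisimple groups. In
characteristic zero it then uses cocompact arithmetic lattices \cite{BoHa} and the limit
multiplicity theorem \cite{Sau}. Positive characteristic is reached by comparing Hecke algebras
and their Plancherel measures over close local fields \cite{Gan}. Theorem \ref{thm:A} is proved
there separately, with a finiteness theorem from \cite{BDK}. For the principal block of a split
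group there is also a geometric approach, due to Dawydiak \cite{Daw}.

We need none of these results. By Casselman's criterion, square-integrability is a condition
on the absolute values of certain numbers $\omega_\sigma(\lambda)$. We show that $\gamma$ does
not change these absolute values, for the following reason.

\begin{theorem}\label{thm:C} \textup{(see Proposition \ref{prop:exp})}
Suppose that an essentially square-integrable representation embeds in $I_P^G(\sigma)$, where
$P=MU$ and $\sigma\in\Irr(\C M)$ is cuspidal. Then for every $\lambda\in\Lambda_M^G$ some
positive power of $\omega_\sigma(\lambda)$ is rational.
\end{theorem}

This reduces quickly to a statement about a maximal Levi subgroup. In that case Silberger's
formula expresses Harish-Chandra's $\mu$-function in terms of two real numbers $a,b\geq1$, but
gives no arithmetic information about them. We prove that $ab$ and $a/b$ are rational
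(Theorem \ref{thm:rank1}). To do so we insert elements $f$ of the Hecke algebra into the
Plancherel formula and use that
\[
f^\ell(1)\equiv f(1)^\ell \pmod \ell \qquad\text{for almost all primes }\ell .
\]
Besides the Plancherel formula, Silberger's formula and Casselman's criterion, the proof of
Theorem \ref{thm:B}.(1) uses only the Bernstein centre and the Chebotarev density theorem.\\

Let us indicate where the ideas come from. Combining such a congruence with the density
theorem is the method by which Zalesskii \cite{Zal} proved that idempotents in group algebras
have rational trace. Lemma \ref{lem:seq} is a variant of a theorem of Minton \cite{Min}, see also
\cite[\S 8]{BHS}. The relation between discrete series and poles of $\mu$-functions, of which we
prove the easy part that we need, is due to Silberger and Heiermann
\cite[Corollaire 8.7]{Hei1}. A conjecture of Lusztig predicts the possible values of $ab$ and $a/b$,
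and it has been checked in most cases \cite{Sol1}. We have not found their rationality in the
literature for general $G$; compare \cite[\S 1.2]{Sol2}. Finally, Lemmas \ref{lem:twist} and
\ref{lem:finite} and the use of rational families in Theorem \ref{thm:ell} follow
\cite{KSV}. We include their proofs.\\

Section \ref{sec:prelim} contains two general lemmas about the Galois action. In Section
\ref{sec:ds} we prove Theorems \ref{thm:C} and \ref{thm:B}.(1). The remaining statements are
deduced from Theorem \ref{thm:B}.(1) in Section \ref{sec:ell}.

\section{Preliminaries about $\OQ$-forms and Galois conjugates}\label{sec:prelim}

Let $K\subset G$ be a compact open subgroup, and give it volume 1. For a subring $R\subset\C$,
the compactly supported $K$-bi-invariant functions $G\to R$ form a ring $\mcH_R(G,K)$, with product
\[
(ff')(g)=\sum\nolimits_{x\in G/K}f(x)f'(x^{-1}g).
\]
For $R=\C$ or $R=\OQ$, the map $V\mapsto V^K$ is a bijection from the irreducible
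$RG$-representations with $V^K\neq0$ to the simple $\mcH_R(G,K)$-modules
\cite[\S I.3]{Ren}.

An irreducible $\OQ G$-representation $V$ is admissible \cite[\S II.2.8]{Vig}. By Burnside's
theorem, applied to the spaces $V^K$, it has a central character and $V\otimes_\OQ\C$ is
irreducible. Moreover $V\otimes_\OQ\C$ determines $V$, because over $\OQ$ it is a direct sum of copies
of $V$. Thus $\mcK_{\OQ G}$ is the Grothendieck group of finite length $\OQ G$-representations,
tensored with $\OQ$, and $\mcK_{\OQ G}\subset\mcK'_G$.

\begin{lemma}\label{lem:descent}
If $(\pi,V)\in\Irr(\C G)$ has a countable orbit under $\Gal(\C/\OQ)$, then it can be realized
over $\OQ$.
\end{lemma}
\begin{proof}
Choose $K$ with $V^K\neq0$ and let $B\subset\End_\C(V^K)$ be the image of $\mcH_\OQ(G,K)$.
For $f\in\mcH_\OQ(G,K)$ and $\gamma\in\Gal(\C/\OQ)$ we have
$\gamma(\tr\,\pi(f))=\tr\,\pi^\gamma(f)$. A transcendental number has uncountably many
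conjugates, so the trace is $\OQ$-valued on $B$.

By Burnside's theorem $B$ contains a $\C$-basis of $\End_\C(V^K)$. The trace form is
nondegenerate and $\OQ$-valued on $B$, so this is also a $\OQ$-basis of $B$. Hence $B$ is a
matrix algebra over $\OQ$, and $V^K\cong V_0^K\otimes_\OQ\C$ for an irreducible
$\OQ G$-representation $V_0$. The irreducible representations $V$ and $V_0\otimes_\OQ\C$ have
the same $K$-invariants, so they are isomorphic.
\end{proof}

Let $P=LU$ be a parabolic subgroup, with modulus character $\delta_P$. As $\delta_P$ has rational values,
$\epsilon_\gamma=(\gamma\circ\delta_P^{1/2})\,\delta_P^{-1/2}$ is an unramified character of $L$
with values $\pm1$. It is trivial if $\gamma$ fixes $\OQ$. We write
$\gamma*\sigma=\sigma^\gamma\otimes\epsilon_\gamma$ for $\sigma\in\Irr(\C L)$. Unnormalized
induction commutes with $\gamma$, so
\begin{equation}\label{eq:ind}
I_P^G(\sigma)^\gamma\cong I_P^G(\gamma*\sigma).
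\end{equation}
For the same reason, on Jacquet modules, $\gamma*\sigma$ is cuspidal if and only if $\sigma$ is.

\begin{lemma}\label{lem:twist}
The bijection $\sigma\mapsto\gamma*\sigma$ of $\Irr(\C L)$ commutes with $W_L$.
\end{lemma}
\begin{proof}
If $P'=LU'$ is another parabolic subgroup, with opposite $L\bar U'$, then
$\delta_P^{1/2}\delta_{P'}^{-1/2}$ is the modulus of the action of $L$ on $U\cap\bar U'$.
This has rational values. So $\epsilon_\gamma$ does not depend on $P$, and is therefore fixed by $W_L$.
\end{proof}

\section{Essentially square-integrable representations}\label{sec:ds}

\subsection{A congruence in the Hecke algebra} \

Fix an embedding $G\subset\GL_N(F)$. Every compact subgroup of $\GL_N(F)$ stabilizes a lattice,
so it is an extension of a subgroup of $\GL_N(k_F)$ by a pro-$p$ group. Consequently, if a prime
$\ell$ does not divide $p\,|\GL_N(k_F)|$, then no compact subgroup of $G$ has an open normal
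subgroup of index $\ell$.

\begin{lemma}\label{lem:frob}
For such a prime $\ell$, any subring $R\subset\C$ and any $f\in\mcH_R(G,K)$,
\[
f^\ell(1)\equiv f(1)^\ell \pmod{\ell R}.
\]
\end{lemma}
\begin{proof}
Let $Y$ be the set of tuples $y=(y_i)_{i\in\Z/\ell\Z}$ in $G/K$, with the diagonal action of $G$.
The function $\Phi(y)=\prod_i f(y_i^{-1}y_{i+1})$ is $G$-invariant, and $f^\ell(1)$ is the sum of
$\Phi(y)$ over the tuples with $y_0=K$. Since $G$ is unimodular, the orbit of $y$ contains
$[G_{y_0}:G_y]=\mathrm{vol}(G_y)^{-1}$ tuples with zeroth entry $K$. Hence
\[
f^\ell(1)=\sum\nolimits_{y\in G\backslash Y}\mathrm{vol}(G_y)^{-1}\,\Phi(y),
\]
a finite sum in which the factors $\mathrm{vol}(G_y)^{-1}$ are integers.

Cyclic rotation of tuples changes neither $G_y$ nor $\Phi(y)$. So modulo $\ell$ we only have to
count the $G$-orbits which are fixed by rotation. For $y$ in such an orbit there is a
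$g\in G$ with $gy_i=y_{i+1}$ for all $i$. Then $g$ normalizes $G_y$ and $g^\ell\in G_y$, so $G_y$
is normal of index $1$ or $\ell$ in the compact group $\langle g\rangle G_y$. By the choice of
$\ell$ the index is 1, which means that $y$ is constant. The constant tuples form one orbit,
and it contributes $f(1)^\ell$.
\end{proof}

The next lemma turns congruences of this kind into rationality.

\begin{lemma}\label{lem:seq}
Let $c:\C\to\C$ be finitely supported and put $u_n=\sum_z c(z)z^n$ for $n\geq0$, where $0^0=1$.
Let $R\subset\C$ be a finitely generated subring. Suppose that, for almost all primes $\ell$,
we have $u_{\ell n}-u_n^\ell\in\ell R$ for all $n\geq 0$. Then $c$ takes values in $\Q$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_k$ be the support of $c$. We enlarge $R$ so that it contains the $z_i$, the
$c(z_i)$ and the $(z_i-z_j)^{-1}$ for $i\neq j$. In $R/\ell R$ the hypothesis gives
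\[
\sum\nolimits_i\big(c(z_i)^\ell-c(z_i)\big)z_i^{\ell n}=0,\qquad 0\leq n<k.
\]
The determinant of this system is $\prod_{i<j}(z_j-z_i)^\ell$, a unit. So each $x=c(z_i)$
satisfies $x^\ell-x\in\ell R$ for almost all $\ell$.

Suppose that $x\notin\Q$. Then there is a ring homomorphism $\varphi:R\to\OQ$ with
$y:=\varphi(x)\notin\Q$. Indeed, homomorphisms exist by the Nullstellensatz, and any of them
will do if $x$ is algebraic. If $x$ is transcendental, all but finitely many elements of $\OQ$
occur as $\varphi(x)$, by Chevalley's theorem. The image of $\varphi$ lies in
$\mathfrak o_E[1/d]$ for some finite Galois extension $E/\Q$ and some $d\geq1$. By the Chebotarev
density theorem, any $g\in\Gal(E/\Q)$ is the Frobenius element of infinitely many primes
$\mathfrak l$ of $E$. For almost all of them $g(y)\equiv y^\ell\equiv y\pmod{\mathfrak l}$.
Thus $g(y)=y$ for all $g$, a contradiction.
\end{proof}

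\subsection{The $\mu$-function in corank one} \

In this paragraph $M$ is a maximal proper Levi subgroup of $G$, and $P,\bar P$ are the two
parabolic subgroups with Levi factor $M$. The groups $\Lambda_M^G$ and $(M\cap G^1)/M^1$ are
infinite cyclic. The group $W_M$ has at most one nontrivial element, which acts by inversion
on these two groups and exchanges $P$ with $\bar P$.

Let $\mcO$ be an $X_\nr(M)$-orbit of irreducible cuspidal representations of $M$.
Harish-Chandra's function $\mu=\mu_{G,M}$ is rational on $\mcO$. Up to a positive constant, $\mu^{-1}$ is the
composition of the standard intertwining operators $J_{P|\bar P}$ and $J_{\bar P|P}$, in either
order \cite[\S IV.3, \S V.2]{Wal}. We note that
\begin{equation}\label{eq:cross}
I_P^G(\sigma)\cong I_{\bar P}^G(\sigma)\qquad\text{if $\mu$ has no pole at }\sigma\in\mcO .
\end{equation}
Namely, if a nontrivial element of $W_M$ fixes $\sigma$, conjugation by it gives an isomorphism.
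Otherwise both intertwining operators are regular at $\sigma$
(\cite[\S IV.1]{Wal}, \cite[Corollaire 2.3]{Hei2}), and their compositions are nonzero scalars.

We recall two classical theorems.

\begin{theorem}\label{thm:sil}
\textup{\cite[Theorem 1.6]{Sil2}, \cite[Th\'eor\`eme 1.1 and Corollaire 1.4]{Hei2}} \\
Suppose that $\mu$ has a pole on $\mcO$. Then $W_M=\{1,w\}$ has order two and $w$ fixes a
unitary $\sigma_0\in\mcO$. There are $h\in(M\cap G^1)\setminus M^1$ and real numbers $a,b\geq1$
such that $X(\sigma_0\otimes\chi)=\chi(h)$ is a well-defined function on $\mcO$ and $\mu$ is a
positive multiple of
\[
m(X)=\frac{(1-X^2)^2}{(1-aX)(1-a^{-1}X)(1+bX)(1+b^{-1}X)} .
\]
\end{theorem}

\begin{theorem}\label{thm:pl}
\textup{\cite[Th\'eor\`emes VIII.1.1 and VIII.1.2]{Wal}} \\
There are constants $c_{\mathcal D}>0$ such that, for $f\in\mcH_\C(G,K)$,
\[
f(1)=\sum\nolimits_{(L,\mathcal D)}c_{\mathcal D}\int_{\mathcal D}
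\tr\big(I_Q^G(\delta)(f)\big)\,\mu_{G,L}(\delta)\,\mathrm d\delta .
\]
The sum is over conjugacy classes of pairs, where $L$ is the Levi factor of a parabolic
subgroup $Q$ and $\mathcal D$ is an orbit of square-integrable (modulo centre)
$L$-representations under unitary unramified twists. The measure $\mathrm d\delta$ is invariant,
$\mu_{G,G}=1$, and $I_Q^G(\delta)^K\neq0$ for only finitely many pairs.
\end{theorem}

The following is the main step of the paper.

\begin{theorem}\label{thm:rank1}
In Theorem \ref{thm:sil}, the numbers $ab$ and $a/b$ are rational.
\end{theorem}
\begin{proof}
Choose $K$ with $I_P^G(\sigma_0)^K\neq0$. As $X\circ w=X^{-1}$, every
$\phi\in\Z[X+X^{-1}]$ is a $W_M$-invariant regular function on $\mcO$. It therefore defines an
element of the Bernstein centre \cite[Th\'eor\`eme 2.13]{BeDe}, which acts by $\phi(\sigma)$ on
$I_P^G(\sigma)$ for $\sigma\in\mcO$, and by zero on all other Bernstein blocks. Applying it to the
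characteristic function of $K$, we obtain $f_\phi\in\mcH_\C(G,K)$. The map $\phi\mapsto f_\phi$
is additive and multiplicative. So all $f_\phi$ lie in $\mcH_R(G,K)$, where $R$ is the ring
generated by the finitely many values of $f_1$ and $f_{X+X^{-1}}$.

For $n\geq0$ put $\phi_n=X^n+X^{-n}$ and $u_n=f_{\phi_n}(1)$. Since
$\phi_n^\ell-\phi_{\ell n}\in\ell\,\Z[X+X^{-1}]$, Lemma \ref{lem:frob} gives, for almost all
primes $\ell$ and all $n$,
\begin{equation}\label{eq:gauss}
u_{\ell n}\equiv f_{\phi_n}^{\,\ell}(1)\equiv u_n^\ell\pmod{\ell R}.
\end{equation}

Now we compute $u_n$ with Theorem \ref{thm:pl}. As $M$ is maximal, the only pairs which
contribute are $M$ with the unitary part of $\mcO$, and finitely many pairs with $L=G$. For the
latter $\phi_n$ is constant along $\mathcal D$, because $h\in G^1$. Hence
\begin{equation}\label{eq:un}
u_n=\sum\nolimits_j c_j(z_j^n+z_j^{-n})+C\int_{|X|=1}(X^n+X^{-n})\,m(X)\,
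\frac{\mathrm dX}{2\pi iX},
\end{equation}
with finitely many $c_j\in\C$, $z_j\in\C^\times$ and a constant $C>0$, all independent of $n$. Put
\[
S=a+a^{-1}+b+b^{-1},\qquad s=\frac{a-a^{-1}}{S},\qquad t=\frac{b-b^{-1}}{S}.
\]
We have $m(X^{-1})=m(X)$, and $m$ is regular on the unit circle. The residues of
$m(X)\,\mathrm dX/X$ in the unit disc are $1$ at $0$, $-s$ at $a^{-1}$ and $-t$ at $-b^{-1}$.
(If $a=1$ or $b=1$, the corresponding pole is absent and $s=0$ or $t=0$.) Thus \eqref{eq:un} becomes
\[
u_n=\sum\nolimits_j c_j(z_j^n+z_j^{-n})+2C\big(0^n-s\,a^{-n}-t\,(-b)^{-n}\big).
\]
Collect terms to write this as $\sum_z c(z)z^n$. The sum over $j$ contributes equally to
$c(z)$ and $c(z^{-1})$, so
\[
c(0)=2C,\qquad c(a)-c(a^{-1})=2Cs,\qquad c(-b)-c(-b^{-1})=2Ct .
\]
By \eqref{eq:gauss} and Lemma \ref{lem:seq} these three numbers are rational. Hence $s,t\in\Q$, and
\[
ab=\frac{1+s+t}{1-s-t},\qquad \frac ab=\frac{1+s-t}{1-s+t}
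\]
are rational as well.
\end{proof}

\begin{corollary}\label{cor:rank1}
If $\mu$ has a pole at $\sigma\in\mcO$ and $\lambda\in\Lambda_M^G$, then some positive power of
$\omega_\sigma(\lambda)$ is rational.
\end{corollary}
\begin{proof}
Write $\sigma=\sigma_0\otimes\chi$. Since $w$ fixes $\sigma_0$ and $w\lambda=-\lambda$, we have
$\omega_{\sigma_0}(\lambda)=\pm1$. By Theorems \ref{thm:sil} and \ref{thm:rank1},
$\chi(h)^2\in\{a^{\pm2},b^{\pm2}\}\subset\Q$. It remains to note that a positive power of
$\lambda(\varpi)$ lies in $h^\Z M^1$.
\end{proof}

\subsection{The Galois action} \

From now on $M$ is any Levi subgroup of $G$. The roots of $A_M$ cut $\Lambda_M^G\otimes\R$ into
open chambers, and $P=MU$ corresponds to the chamber $\mathcal C_P$ on which the roots in $U$ are
positive. We use Casselman's criterion in the following form.

\begin{theorem}\label{thm:cas}
\textup{\cite[Theorems 4.4.6 and 6.5.1]{Cas}, \cite[Proposition III.1.1]{Wal}} \\
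A representation $\pi\in\Irr(\C G)$ is essentially square-integrable if and only if, for every
embedding $\pi\hookrightarrow I_P^G(\sigma)$ with $P=MU$ and $\sigma\in\Irr(\C M)$ cuspidal,
\[
|\omega_\sigma(\lambda)|<1\qquad\text{for all nonzero }\lambda\in\Lambda_M^G\cap\overline{\mathcal C_P}.
\]
\end{theorem}

The criterion is often stated for the exponents of all Jacquet modules of $\pi$. By Frobenius
reciprocity, these exponents are the restrictions of the characters $cc(\sigma)$ occurring above.

\begin{proposition}\label{prop:exp}
Let $\pi\hookrightarrow I_P^G(\sigma)$ be as in Theorem \ref{thm:cas}, with $\pi$ essentially
square-integrable. For every $\lambda\in\Lambda_M^G$, some positive power of
$\omega_\sigma(\lambda)$ is rational.
\end{proposition}
\begin{proof}
For a reduced root $\alpha$ of $A_M$, let $M_\alpha$ be the centralizer of the identity component
of $\ker\alpha$. It contains $M$ as a maximal proper Levi subgroup. Let $\Delta$ be the set of
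those $\alpha$ for which $\mu_{M_\alpha,M}$ has a pole at $\sigma$. We claim that no nonzero
$\nu\in\Lambda_M^G$ is annihilated by all $\alpha\in\Delta$.

Suppose that $\nu$ is such an element, and take $x\in\mathcal C_P$. For large $r>0$ the point
$x+r\nu$ lies in a chamber $\mathcal C_{P'}$ whose closure contains $\nu$. No wall $\ker\alpha$
with $\alpha\in\Delta$ separates $\mathcal C_P$ from $\mathcal C_{P'}$, so a minimal gallery
between these chambers crosses only walls $\ker\beta$ with $\beta\notin\Delta$. By \eqref{eq:cross}
for $M_\beta$ and induction in stages, such a crossing does not change the induced
representation. Hence $\pi$ embeds in $I_{P'}^G(\sigma)$, and Theorem \ref{thm:cas} gives
$|\omega_\sigma(\nu)|<1$. The same argument for $-\nu$ gives $|\omega_\sigma(\nu)|>1$. This
contradiction proves the claim.

For a Weyl group invariant inner product, the line spanned by $\Lambda_M^{M_\alpha}$ is the
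orthogonal complement of $\ker\alpha$. By the claim, the groups $\Lambda_M^{M_\alpha}$ with
$\alpha\in\Delta$ generate a subgroup of finite index in $\Lambda_M^G$. Now apply Corollary
\ref{cor:rank1} to each of these $M_\alpha$.
\end{proof}

\begin{theorem}\label{thm:ds}
If $\pi$ is essentially square-integrable and $\gamma\in\Gal(\C/\Q)$, then $\pi^\gamma$ is
essentially square-integrable.
\end{theorem}
\begin{proof}
Let $\pi^\gamma\hookrightarrow I_P^G(\sigma')$ with $\sigma'\in\Irr(\C M)$ cuspidal, and write
$\sigma'=\gamma*\sigma$. By \eqref{eq:ind}, $\pi$ embeds in $I_P^G(\sigma)$. For
$\lambda\in\Lambda_M^G$ we have $\omega_{\sigma'}(\lambda)=\pm\gamma(\omega_\sigma(\lambda))$.
A positive power of $\omega_\sigma(\lambda)$ is rational by Proposition \ref{prop:exp}, so
$|\omega_{\sigma'}(\lambda)|=|\omega_\sigma(\lambda)|$. Thus the inequalities of Theorem
\ref{thm:cas} for $\pi$ imply those for $\pi^\gamma$.
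\end{proof}

\section{Elliptic representations}\label{sec:ell}

\subsection{R-groups}\label{par:R} \

We recall the definitions from \cite[\S 2--3]{Ar}. As in \cite{KSV}, they are used in all
characteristics. Let $P=LU$ be a parabolic subgroup, let $\delta\in\Irr(\C L)$ be
square-integrable (modulo centre), and let $W_{L,\delta}$ be its stabilizer in $W_L$.

We realize the representations $I_P^G(\delta\otimes\chi)$, $\chi\in X_\nr(L)$, on one space by
restricting functions to a good maximal compact subgroup. For $w\in W_{L,\delta}$, the normalized
intertwining operators form a family of $G$-homomorphisms
\begin{equation}\label{eq:family}
J(w,\chi):I_P^G(\delta\otimes\chi)\to I_P^G(\delta\otimes w\chi)
\end{equation}
which is rational in $\chi$, and regular and invertible at $\chi=1$. The representation
$I_P^G(\delta\otimes\chi)$ is irreducible for a Zariski dense set of $\chi$
\cite[Proposition IV.2.2]{Wal}. So any two families with these properties differ by a rational
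function which is regular and nonzero at 1. Hence these properties determine
$J_\delta(w):=J(w,1)$ up to a scalar. The map $J_\delta$ is a projective representation of
$W_{L,\delta}$.

The elements $w$ for which $J_\delta(w)$ is scalar form a reflection group $W^0_\delta$. The
R-group $R_\delta$ is the stabilizer in $W_{L,\delta}$ of the chamber of $W_\delta^0$ which contains
$\mathcal C_P$. (The reflections in $W_\delta^0$ correspond to the roots with
$\mu_{L_\alpha,L}(\delta)=0$ \cite{Sil1}, so this is the group used in \cite{KSV}.)

For $r\in R_\delta$, choose a scalar multiple $T$ of $J_\delta(r)$ of finite order, and put
\begin{equation}\label{eq:virt}
I_P^G(\delta)_r=\sum\nolimits_\zeta\zeta\cdot[\ker(T-\zeta)]\in\mcK_G,
\end{equation}
where $\zeta$ runs over the eigenvalues of $T$. Changing $T$ multiplies this by a root of unity,
and we allow all choices. In \cite{Ar,KSV} one lifts $J_\delta$ to a finite central extension
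of $R_\delta$ and takes for $T$ the action of a preimage of $r$, which gives the same virtual
representations.

\begin{definition}
An element $r\in R_\delta$ is elliptic if $X_*(A_L)^r=X_*(A_G)$. In that case $I_P^G(\delta)_r$
is called an elliptic tempered representation, and its twists by $X_\nr(G)$ are called
elliptic representations.
\end{definition}

For $L=G$ this yields the essentially square-integrable representations. All constituents of an
elliptic representation have the same central character. We say that a virtual representation
can be realized over $\OQ$ if it lies in $\mcK_{\OQ G}$.

\begin{lemma}\label{lem:finite}
Every elliptic representation can be written as $I_P^G(\delta)_r\otimes\chi$, with $r$ elliptic,
$\chi\in X_\nr(G)$ and $cc(\delta)$ of finite order.
\end{lemma}
\begin{proof}
The lattice $X_*(A_G)$ embeds in $G/G^1$. So we can twist $\delta$ by a unitary unramified
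character of $G$, and $\chi$ by its inverse, to make $\omega_\delta$ trivial on $X_*(A_G)$. This
does not affect the families \eqref{eq:family}. Let $k$ be the order of $r$. For
$\lambda\in X_*(A_L)$ the sum $\sum_{i=1}^kr^i\lambda$ lies in $X_*(A_G)$, because $r$ is elliptic.
As $r$ fixes $\omega_\delta$, we get $\omega_\delta(\lambda)^k=1$. So $cc(\delta)^k$ is a smooth
character of the compact group $Z(L)/\{\lambda(\varpi):\lambda\in X_*(A_L)\}$, and has finite order.
\end{proof}

An essentially square-integrable representation with unitary central character is
square-integrable (modulo centre). By Theorem \ref{thm:ds} for $L$, we conclude that
\begin{equation}\label{eq:unit}
\gamma*\delta\text{ is square-integrable (modulo centre) if $cc(\delta)$ has finite order.}
\end{equation}

\subsection{Realization over $\OQ$}

\begin{theorem}\label{thm:real}
Let $\pi$ be an irreducible constituent of an elliptic representation. Then $\pi$ can be
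realized over $\OQ$ if and only if $cc(\pi)$ is $\OQ$-valued.
\end{theorem}
\begin{proof}
We saw in Section \ref{sec:prelim} that the condition is necessary. Assume that it holds. By
Lemma \ref{lem:finite}, $\pi$ is a constituent of $I_P^G(\delta)\otimes\chi$ with $cc(\delta)$ of
finite order. Then $\chi$ is $\OQ$-valued on $Z(G)$, and hence on $G$, since $Z(G)G^1$ has finite
index in $G$.

For $\gamma\in\Gal(\C/\OQ)$, the conjugate $\pi^\gamma$ is a constituent of the finite length
representation $I_P^G(\delta^\gamma)\otimes\chi$. By \eqref{eq:unit}, $\delta^\gamma$ is
square-integrable (modulo centre), with central character $cc(\delta)$. There are only countably
many such representations, because their matrix coefficients span mutually orthogonal
subspaces of the separable Hilbert space $L^2(L/Z(L),cc(\delta))$. So $\pi$ has countably many
conjugates, and Lemma \ref{lem:descent} applies.
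\end{proof}

\begin{corollary}\label{cor:real}
$\mcK'_G(ar)=\mcK_{\OQ G}(ar)$ and $\mcK'_{G,\temp}(ar)=\mcK_{\OQ G,\temp}(ar)$.
\end{corollary}
\begin{proof}
Expand an element of $\mcK'_G(ar)$ in the basis $\Irr(\C G)$. Every representation which occurs
is a constituent of an elliptic representation and has a $\OQ$-valued central character. By
Theorem \ref{thm:real} the element lies in $\mcK_{\OQ G}$. The reverse inclusion follows from
$\mcK_{\OQ G}\subset\mcK'_G$. For the second equality, intersect with $\mcK_{G,\temp}(ar)$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\subsection{Stability under $\Gal(\C/\Q)$}

\begin{theorem}\label{thm:ell}
Every $\gamma\in\Gal(\C/\Q)$ permutes the elliptic representations of $G$, and preserves
$\mcK_G(ar)$ and $\mcK'_G(ar)$.
\end{theorem}
\begin{proof}
Let $I_P^G(\delta)_r\otimes\chi$ be as in Lemma \ref{lem:finite} and put $\delta'=\gamma*\delta$.
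By \eqref{eq:unit}, $\delta'$ is square-integrable (modulo centre), and by Lemma \ref{lem:twist}
we have $W_{L,\delta'}=W_{L,\delta}$. For $w$ in this group and $\eta\in X_\nr(L)$, consider
\[
J(w,\gamma^{-1}\circ\eta)^\gamma:I_P^G(\delta'\otimes\eta)\to I_P^G(\delta'\otimes w\eta),
\]
where we use \eqref{eq:ind}. The matrix entries of this family arise from those of
\eqref{eq:family} by applying $\gamma$ to the coefficients of rational functions. So it is rational
in $\eta$, and regular and invertible at $\eta=1$. Therefore $J_\delta(w)^\gamma$ is a scalar multiple of
$J_{\delta'}(w)$.

It follows that $W^0_{\delta'}=W^0_\delta$ and $R_{\delta'}=R_\delta$. If $T$ is as in
\eqref{eq:virt}, then $T^\gamma$ is a multiple of $J_{\delta'}(r)$ of finite order, and
$\ker(T-\zeta)^\gamma=\ker(T^\gamma-\gamma(\zeta))$. Hence
\[
\big(I_P^G(\delta)_r\otimes\chi\big)^\gamma=I_P^G(\delta')_r\otimes\chi^\gamma,
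\]
which is elliptic. So $\gamma$ preserves the span $\mcK_G(ar)$. It also preserves $\mcK'_G$, and
thus the intersection $\mcK'_G(ar)$.
\end{proof}

Together with Theorem \ref{thm:ds} and Corollary \ref{cor:real}, this proves Theorem \ref{thm:B}.

\end{document}
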